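\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\rg}{\mathsf{r}}
\newcommand{\sr}{\mathsf{s}}

\title[Groupoid Reconstruction from Bumpy Semigroups]{A Short Proof of Groupoid Reconstruction from Bumpy Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bice and Clark that an \'etale groupoid with Hausdorff unit space is the ultrafilter groupoid of any bumpy semigroup on it.  The proof rests on two facts:
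\begin{itemize}
\item any family of functions whose domains form a neighbourhood base at $g$ determines the point filters of both $g$ and $g^{-1}$; and
\item every proper filter lies in a point filter, by compactness in the unit space.
\end{itemize}
The first recovers the product and the inverse together.  The second shows at once that point filters are maximal and that there are no other ultrafilters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

An \'etale groupoid $G$ can often be recognised from an algebra or semigroup of functions on it, as in the work of Kumjian \cite{Kumjian}, Renault \cite{Renault}, Exel \cite{Exel}, Steinberg \cite{Steinberg} and Choi-Gardella-Thiel \cite{CGT}.  Extending the commutative theory of Milgram \cite{Milgram}, Bice and Clark traced results of this kind to a single theorem \cite[Theorem 5.3]{BC}.  It says that if $S$ is a \emph{bumpy} semigroup of functions on $G$, and $S_g$ is the set of those taking invertible values near $g$, then $g\mapsto S_g$ identifies $G$ with the groupoid of ultrafilters of an algebraically defined \emph{domination} relation on $S$.  An earlier version, for a particular semigroup with an involution, is \cite[Proposition 1.2]{BiceWeyl}.  Related ultrafilter constructions were later developed in \cite{BiceStructured,BCLM}.

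The proof in \cite{BC}, which is the only one we know at this level of generality, has four substantial steps.  Maximality of $S_g$ comes from a separation argument.  Surjectivity comes from an identity between an intersection of interiors and an intersection of relative closures.  The inverse and the product then each require auxiliary elements of $S$ to be constructed and their domination relations to be checked.  The proof in \cite{BiceWeyl} follows the same plan, except that the involution takes care of inverses.

Here we prove the full theorem with two short lemmas in place of these four steps.
\begin{enumerate}
\item Lemma \ref{Base} computes the operations $T\mapsto T^\prec$ and $T\mapsto T^*$ on every family $T\subseteq S$ whose domains form a neighbourhood base at a point.  Both $S_g$ and $S_gS_h$ are such families, so the inverse and product formulas are special cases.  No auxiliary elements are constructed, and none of the algebraic laws of domination in \cite[Proposition 4.2]{BC} is invoked, not even transitivity.
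\item Lemma \ref{Point} places every proper filter inside some $S_g$.  Since distinct $S_g$ are incomparable, the separation argument is no longer needed.  The lemma is proved by passing to the Hausdorff space $G^0$, which also removes the intersection identity and the result on translates of compact sets in \cite[Proposition 2.4]{BC}.  Local compactness of $G$ comes out as a by-product.
\end{enumerate}
Only elementary general topology is assumed.  All citations are for attribution or comparison.

\subsection{Outline}

After fixing notation in Section \ref{Notation}, we recall bumpy semigroups in Section \ref{Bumpy} and check that the underlying groupoid must be \'etale.  Section \ref{Domination} describes domination pointwise and deduces the first lemma.  Section \ref{Reconstruction} contains the second lemma, the reconstruction theorem (Theorem \ref{Main}) and its consequence for isomorphisms.

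\section{Notation}\label{Notation}

We mostly keep the notation of \cite{BC}.  A groupoid $G$ has unit space $G^0$, composable pairs $G^2$, source $\sr(g)=g^{-1}g$ and range $\rg(g)=gg^{-1}$.  A \emph{bisection} is a subset $B$ on which both $\sr$ and $\rg$ are injective, so that
\[BB^{-1}=\rg[B]\qquad\text{and}\qquad B^{-1}B=\sr[B].\]
A topology on $G$ makes it \emph{\'etale} if the product and inverse are continuous, $G^0$ is open and $\sr,\rg:G\rightarrow G^0$ are local homeomorphisms.  A space is \emph{locally compact} if each point has a base of compact neighbourhoods.

Let $Y$ be a monoid with group of invertibles $Y^\times$.  For a partial function $a$ from $G$ to $Y$, we write $[W]a$ for the preimage of $W\subseteq Y$ and $[1]a$ for the preimage of $1$.  The partial functions whose domains are bisections form a semigroup in which
\[\dom(ab)=\dom(a)\dom(b)\qquad\text{and}\qquad ab(gh)=a(g)b(h),\]
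for composable $g\in\dom(a)$ and $h\in\dom(b)$.  Its zero is the empty function $\emptyset$.

One further piece of notation will be useful.  The set on which $a$ is inverted by $b$ is
\[\inv(a,b)=\{g\in\dom(a)\cap\dom(b)^{-1}:a(g)b(g^{-1})=1=b(g^{-1})a(g)\}.\]
Directly from this definition,
\begin{equation}\label{Symmetry}
\inv(b,a)^{-1}=\inv(a,b)\subseteq[Y^\times]a.
\end{equation}

\section{Bumpy Semigroups}\label{Bumpy}

Our hypotheses are those of \cite[\S3]{BC}.

\begin{ass}\label{Standing}\
\begin{enumerate}
\item $G$ is a groupoid carrying a topology in which $G^0$ is Hausdorff.
\item $Y$ is a monoid in which, for all $x,y\in Y$,
\begin{equation}\label{Cancellative}\tag{$1$-Cancellative}
xy=x\qquad\Leftrightarrow\qquad y=1\qquad\Leftrightarrow\qquad yx=x.
\end{equation}
\end{enumerate}
\end{ass}

In particular, $G$ need not be Hausdorff and its operations are not assumed to be continuous.

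\begin{dfn}
Let $S$ be a semigroup of $Y$-valued functions defined on open bisections of $G$ and, for each $g\in G$, put
\[S_g=\{a\in S:g\in\Int([Y^\times]a)\}.\]
Then $S$ is \emph{bumpy} if the following hold.
\begin{description}
\item[($1$-Proper)] Each $a\in S$ has $[1]a$ compact.
\item[(Urysohn)] $\emptyset\in S$ and, for each $g\in G$, the domains of the elements of $S_g$ form a neighbourhood base at $g$.
\item[(Involutive)] If $a\in S_g$ then $g^{-1}\in\Int(\inv(b,a))$, for some $b\in S$.
\end{description}
\end{dfn}

From now on $S$ is a bumpy semigroup, with \emph{diagonal}
\[D=\{a\in S:\dom(a)\subseteq G^0\}.\]

The following preliminary fact is part of \cite[Theorem 3.3]{BC}, and the first paragraph of the proof follows the argument there.  The second paragraph verifies a known criterion for being \'etale (see \cite[Proposition 6.6]{BS} and \cite{Resende}).

\begin{prp}\label{Etale}
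The groupoid $G$ is \'etale and $T_1$.
\end{prp}

\begin{proof}
By (Urysohn), open sets are unions of domains of elements of $S$.  Hence the open bisections form a basis and, as $S$ is a semigroup, products of open sets are open.  If $O$ is open and $g\in O$, take $a\in S_g$ with $\dom(a)\subseteq O$.  With $b$ as in (Involutive), $g^{-1}\in\Int(\inv(b,a))\subseteq O^{-1}$.  So inversion is open and, being its own inverse, a homeomorphism.

If $O$ is open, $gh\in O$ and $B$ is an open bisection containing $g$, then $B^{-1}O$ is an open neighbourhood of $h$ with $B(B^{-1}O)\subseteq O$.  Thus the product is continuous, and so are $\rg$ and $\sr$.  On each open bisection $B$ these maps are injective with open images $BB^{-1}$ and $B^{-1}B$, so $G$ is \'etale.  Being locally homeomorphic to $G^0$, it is $T_1$.
\end{proof}

As inversion is a homeomorphism, (Involutive) and \eqref{Symmetry} now give
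\begin{equation}\label{PointFilter}
a\in S_g\qquad\Leftrightarrow\qquad\exists a'\in S\ \big(g\in\Int(\inv(a,a'))\big).
\end{equation}

\section{Domination}\label{Domination}

The following relations and operations from \cite{BC} depend only on the product of $S$ and the subset $D$.

\begin{dfn}
For $a,b,b'\in S$, write
\[a\prec_{b'}b\qquad\Leftrightarrow\qquad ab'b=a=bb'a\quad\text{and}\quad ab',b'a\in D,\]
and write $a\prec b$ if this holds for some $b'\in S$.  For $T\subseteq S$, put
\begin{align*}
T^\prec&=\{b\in S:\exists b'\in S\ \exists t\in T\ (t\prec_{b'}b)\},\\
T^*&=\{b'\in S:\exists b\in S\ \exists t\in T\ (t\prec_{b'}b)\}.
\end{align*}
\end{dfn}

We first put \cite[Lemma 4.3]{BC} in a pointwise form.

\begin{prp}\label{Pointwise}
For all $a,b,b'\in S$,
\[a\prec_{b'}b\qquad\Leftrightarrow\qquad\dom(a)\subseteq\inv(b,b').\]
\end{prp}

\begin{proof}
Both sides imply that $\dom(a)\subseteq\dom(b)\cap\dom(b')^{-1}$.  For the right side this holds by definition.  For the left, write $g\in\dom(a)=\dom(ab'b)$ as $hij$ with $h\in\dom(a)$, $i\in\dom(b')$ and $j\in\dom(b)$.  Then $h=g$ because $\rg(h)=\rg(g)$, and $hi\in G^0$ because $ab'\in D$.  So $i=g^{-1}$ and $j=g$.

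We may therefore assume this inclusion.  For $g\in\dom(a)$, the only element of the bisection $\dom(b')$ composable with $g$, on either side, is then $g^{-1}$, and the only element of $\dom(b)$ composable with $g^{-1}$ is $g$.  Hence $ab',b'a\in D$, while $ab'b$ and $bb'a$ have the same domain as $a$ and take the values
\[a(g)b'(g^{-1})b(g)\qquad\text{and}\qquad b(g)b'(g^{-1})a(g)\]
at $g$.  By \eqref{Cancellative}, both equal $a(g)$ exactly when $g\in\inv(b,b')$.
\end{proof}

The sets $T^\prec$ and $T^*$ are the two projections of a single set of pairs $(b,b')$, and by \eqref{Symmetry} exchanging $b$ and $b'$ amounts to inversion in $G$.  This is our first lemma.

\begin{lm}\label{Base}
If the domains of the elements of $T\subseteq S$ form a neighbourhood base at $g$ then
\[T^\prec=S_g\qquad\text{and}\qquad T^*=S_{g^{-1}}.\]
\end{lm}

\begin{proof}
For any $b,b'\in S$, Proposition \ref{Pointwise} and \eqref{Symmetry} give
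\[\exists t\in T\ (t\prec_{b'}b)\quad\Leftrightarrow\quad g\in\Int(\inv(b,b'))\quad\Leftrightarrow\quad g^{-1}\in\Int(\inv(b',b)).\]
By \eqref{PointFilter}, this holds for some $b'$ if and only if $b\in S_g$, and it holds for some $b$ if and only if $b'\in S_{g^{-1}}$.
\end{proof}

\section{Groupoid Reconstruction}\label{Reconstruction}

It remains to identify the ultrafilters.

\begin{dfn}
A \emph{filter} is a non-empty\footnote{Admitting the empty filter would change $\mathcal{U}(S)$ only when $G$ is empty.} $F\subseteq S$ such that, for all $a,b\in S$,
\begin{equation}\tag{Filter}
a,b\in F\qquad\Leftrightarrow\qquad\exists c\in F\ (c\prec a\text{ and }c\prec b).
\end{equation}
An \emph{ultrafilter} is a maximal proper filter.  The set $\mathcal{U}(S)$ of ultrafilters carries the topology generated by the sets $\mathcal{U}_a=\{U\in\mathcal{U}(S):a\in U\}$, for $a\in S$.
\end{dfn}

For $a\in S$, let $K_a$ be the closure of $\rg[\dom(a)]$ in $G^0$.  Our only use of ($1$-Proper) is the observation that
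\begin{equation}\label{Compact}
a\prec b\qquad\Rightarrow\qquad K_a\text{ is a compact subset of }\rg[\dom(b)].
\end{equation}
Indeed, if $a\prec_{b'}b$ then $bb'(gg^{-1})=1$ for all $g\in\dom(a)$, by Proposition \ref{Pointwise}, so
\[\rg[\dom(a)]\subseteq\rg\big[[1]bb'\big]\subseteq\rg[\dom(b)].\]
The middle set is compact, and hence closed in the Hausdorff space $G^0$.

\begin{lm}\label{Point}
Every proper filter $F$ is contained in $S_g$, for some $g\in G$.
\end{lm}

\begin{proof}
By Proposition \ref{Pointwise}, the domains of the elements of $F$ are directed downwards by inclusion.  They are non-empty, since $\emptyset\prec a$ for all $a\in S$ and $F\neq S$.  So $(K_a)_{a\in F}$ is a directed family of non-empty closed sets, at least one of which is compact by \eqref{Compact}.  These sets therefore have a common point $x$.

Given $a\in F$, choose $c\in F$ with $c\prec a$.  Then $x\in K_c\subseteq\rg[\dom(a)]$, so the bisection $\dom(a)$ has a unique element $g$ with range $x$.  As the domains are directed, $g$ is the same for all elements of $F$.  In particular, $g$ lies in the open set $\dom(c)\subseteq[Y^\times]a$, and so $a\in S_g$.
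\end{proof}

\begin{rmk}
Obtaining a point from a filter by the finite intersection property is standard, and is also done in \cite{BC} and \cite{BiceWeyl}, there inside a fixed bisection.  Finding the unit first and the arrow second is in the spirit of the germ constructions in \cite{Renault} and \cite{Exel}.  The way we use Lemma \ref{Point} below follows the classical description of the maximal ideals of $C(X)$, for compact Hausdorff $X$.
\end{rmk}

\begin{thm}[{\cite[Theorem 5.3]{BC}}]\label{Main}
Under Assumption \ref{Standing}, for any bumpy semigroup $S$, the map $g\mapsto S_g$ is a homeomorphism of $G$ onto $\mathcal{U}(S)$ satisfying
\[S_{g^{-1}}=S_g^*\qquad\text{and}\qquad S_{gh}=(S_gS_h)^\prec,\]
for all $(g,h)\in G^2$.  With these operations, $\mathcal{U}(S)$ is a locally compact \'etale groupoid.
\end{thm}

\begin{proof}
The domains of the elements of $S_g$ form a neighbourhood base at $g$.  As the product is continuous, those of $S_gS_h$ form a neighbourhood base at $gh$.  Lemma \ref{Base} thus gives
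\[S_g^\prec=S_g,\qquad S_g^*=S_{g^{-1}}\qquad\text{and}\qquad(S_gS_h)^\prec=S_{gh}.\]
If $a,b\in S_g$ then \eqref{PointFilter} and (Urysohn) give $a',b'\in S$ and $c\in S_g$ with $\dom(c)\subseteq\inv(a,a')\cap\inv(b,b')$, whence $c\prec a$ and $c\prec b$.  Together with $S_g^\prec=S_g\neq\emptyset$, this makes $S_g$ a filter, which is proper because $\emptyset\notin S_g$.

If $S_g\subseteq S_h$ then every neighbourhood of $g$ contains $h$, so $g=h$ as $G$ is $T_1$.  Thus the $S_g$ are pairwise incomparable proper filters, and by Lemma \ref{Point} every proper filter lies in one of them.  They are therefore exactly the ultrafilters, and $g\mapsto S_g$ is a bijection onto $\mathcal{U}(S)$.  It is a homeomorphism because it takes the sets $\Int([Y^\times]a)$, which form a basis by (Urysohn), to the sets $\mathcal{U}_a$.

Lastly, for $x\in G^0$, the filter $S_x$ contains some $a\prec b$, and $K_a$ is then a compact neighbourhood of $x$, by \eqref{Compact}.  So the Hausdorff space $G^0$ is locally compact.  By Proposition \ref{Etale}, $G$ is a locally compact \'etale groupoid, and hence so is $\mathcal{U}(S)$.
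\end{proof}

Applications use the theorem in the following form.

\begin{cor}[{\cite[Corollary 5.4]{BC}}]
Let $G'$ and $Y'$ also satisfy Assumption \ref{Standing}, and let $S'$ be a bumpy semigroup of $Y'$-valued functions on $G'$ with diagonal $D'$.  Every semigroup isomorphism $\phi:S\rightarrow S'$ with $\phi[D]=D'$ induces an isomorphism of topological groupoids $\widetilde{\phi}:G\rightarrow G'$ such that
\[\{\widetilde{\phi}(g)\}=\bigcap_{a\in S_g}\dom(\phi(a)).\]
\end{cor}

\begin{proof}
First note that $(g,h)\in G^2$ if and only if $\emptyset\notin S_gS_h$.  Indeed, if $gh$ is defined then it lies in the domain of every element of $S_gS_h$.  If not, then $\sr(g)$ and $\rg(h)$ have disjoint neighbourhoods, so (Urysohn) gives $a\in S_g$ and $b\in S_h$ with $\sr[\dom(a)]\cap\rg[\dom(b)]=\emptyset$, which means $ab=\emptyset$.

As $\phi$ preserves the product, the diagonal and the zero, $U\mapsto\phi[U]$ is thus a homeomorphism of $\mathcal{U}(S)$ onto $\mathcal{U}(S')$ which respects composability, products and inverses.  By Theorem \ref{Main}, the equation $S'_{\widetilde{\phi}(g)}=\phi[S_g]$ defines the required isomorphism.  The displayed formula follows from (Urysohn), since $G'$ is $T_1$.
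\end{proof}

\end{document}
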